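\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathfrak{A}}
\newcommand{\bC}{\mathfrak{C}}
\newcommand{\bR}{\mathfrak{R}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Csp}{\operatorname{CSP}}
\newcommand{\eq}{\mathtt{EQ}}
\newcommand{\dr}{\mathtt{DR}}
\newcommand{\po}{\mathtt{PO}}
\newcommand{\pp}{\mathtt{PP}}
\newcommand{\ppi}{\mathtt{PPI}}

\title{An Elementary Proof of the Complexity Dichotomy\\ for First-Order Expansions of RCC5}
\author{Claude}
\date{Autonomous unpublished manuscript}

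\begin{document}
\maketitle

\begin{abstract}
Every first-order expansion of the basic relations of the spatial formalism RCC5 has a constraint satisfaction problem that is in P or NP-complete. Bodirsky and Bodor proved this by constructing a Ramsey expansion of RCC5 and developing a theory of unique interpolation. We give a short proof that needs neither. It covers their algebraic description of the border and their classification for Datalog. The proof follows a single bit of information, namely whether two regions overlap. An expansion lies on the tractable side exactly if it has a ternary polymorphism that acts on this bit as disjunction, majority, or conjunction.
\end{abstract}

\tableofcontents

\section{Introduction}

For a relational structure $\bC$ with a finite signature, the \emph{constraint satisfaction problem} $\Csp(\bC)$ asks whether a finite input structure maps homomorphically to $\bC$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved the conjecture of Feder and Vardi~\cite{FV} that for finite $\bC$ this problem is in P or NP-complete. Bodirsky and Pinsker conjectured the same for reducts of finitely bounded homogeneous structures. In the formulation of~\cite{BOP,BKOPP}, the hard cases should be those where the polymorphism clone has a uniformly continuous minor-preserving map to the clone of projections.

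One such structure comes from spatial reasoning. The formalism RCC5 describes two regions by one of five \emph{basic relations}: they are equal, the first is a proper part of the second or vice versa, they are disjoint, or they partially overlap. Languages that consist of unions of basic relations were classified by Renz and Nebel~\cite{RN} and by Jonsson and Drakengren~\cite{JD}. Bodirsky and Bodor~\cite{BB} confirmed the conjecture for all expansions of the basic relations by first-order definable relations of any arity, and showed that the tractable cases can be solved in Datalog.

We give a new proof of their theorem (Theorem~\ref{thm:main}). Its starting point is that overlap determines the other relations: $x$ is part of $y$ if and only if every region that overlaps $x$ also overlaps $y$. The proof has three steps.
\begin{enumerate}
\item If no polymorphism acts on overlap as disjunction or conjunction, then one primitive positive formula shows that \emph{every} polymorphism acts on overlap as a monotone Boolean function. One of these functions is the majority, or all of them are projections. The second case is the hard one.
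\item An operation that acts on overlap as disjunction, majority, or conjunction cannot create an inclusion that fails in one of its arguments. It follows that among the polymorphisms with a given such action, one creates the fewest inclusions. This one is canonical.
\item The same observation about inclusions shows that local consistency solves the CSP.
\end{enumerate}
Beyond the existence of the homogeneous structure for RCC5, the algebraic dichotomy is proved from first principles. For the complexity statements we also use the correspondence between polymorphisms and primitive positive definitions~\cite{BN} and textbook facts about 2SAT and 3SAT. The statement about fixed-point logic uses~\cite{ABD}, as it does in~\cite{BB}.

\subsection*{Related Work}
The only earlier proof that we know of is the one in~\cite{BB}. It derives a Ramsey order expansion of RCC5 from the ordered atomless Boolean algebra, and analyses two Boolean actions, $\eta$ and $\rho$, of the polymorphisms that are canonical over this expansion. It then extends these actions to all polymorphisms by means of the unique interpolation property. Tractability comes from the reduction to finite domains in~\cite{BM}, followed by the finite-domain dichotomy or bounded width theorem. None of these tools is used here. Accordingly, we do not reprove the Ramsey property or the general results on unique interpolation, which have other uses. Our action on overlap is the counterpart of $\rho$, and Lemma~\ref{lem:reflect} makes $\eta$ unnecessary. Enlarging regions by unions with disjoint ones, as in Lemma~\ref{lem:lift}, is also done in~\cite[Section~9.3]{BB}.

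Several other ideas have precedents. Relations that entail a disjunction but neither disjunct are a familiar tool for disjunctive constraints~\cite{BJR,BJO}. Primitive positive implications between orbits are used by Wrona~\cite{Wrona} and by Dorochko and Wrona~\cite{DW}. The alternative in step~(1), between a symmetric operation and an action of the whole clone, resembles the one in the smooth approximations of Mottet and Pinsker~\cite{MP}, whose classifications still use Ramsey expansions. The argument in Section~\ref{sect:minors} is an instance of the linearisation method of Barto, Kompatscher, Ol\v{s}\'ak, Pham, and Pinsker~\cite[Theorem~1.10]{BKOPP}. The fact about monotone Boolean functions in Section~\ref{sect:boolean} is due to Post~\cite{Post}. Section~\ref{sect:datalog} adapts the usual consistency arguments for semilattice and majority operations (see~\cite{FV,BD}). We include proofs of all that we need from these sources.

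\subsection*{Outline}
Sections~\ref{sect:rcc5} and~\ref{sect:clones} contain the definitions and two standard lemmas. Section~\ref{sect:results} states the theorem and three propositions, one for each step above. The propositions are proved in Sections~\ref{sect:overlap}, \ref{sect:canonical}, and~\ref{sect:datalog}, and combined in Section~\ref{sect:proof}.

\section{The Basic Relations of RCC5}
\label{sect:rcc5}

Two non-empty sets $x,y$ are in the relation $\eq$ if $x=y$, in $\pp$ if $x\subsetneq y$, in $\ppi$ if $x\supsetneq y$, in $\dr$ if $x\cap y=\emptyset$, and in $\po$ otherwise. Up to isomorphism, the finite families of non-empty sets with these five relations form an amalgamation class~\cite[Theorem~30]{BC}. Let $\bR$ be its Fra\"iss\'e limit. We write $R$ for the (countable) domain of $\bR$ and call its elements \emph{regions}. Orbits are always orbits of $\Aut(\bR)$.

We use the homogeneity of $\bR$ in two ways.
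\begin{itemize}
\item Two tuples lie in the same orbit if and only if the same basic relations hold between corresponding entries. In particular, there are finitely many orbits of $n$-tuples for each $n$.
\item Finitely many regions can be represented by sets. If we add finitely many non-empty sets to such a representation, then they represent further regions.
\end{itemize}
Two tuples of regions, or of sets, are \emph{apart} if every entry of one is disjoint from every entry of the other. By using fresh points, we find in every orbit a tuple that is apart from a given tuple.

We write $x<y$ for $\pp$ and $x\le y$ for $\pp\cup\eq$. The \emph{overlap bit} of two regions is
\[
o(x,y)\coloneqq\begin{cases}0&\text{if }(x,y)\in\dr,\\ 1&\text{otherwise.}\end{cases}
\]
The basic relation between $x$ and $y$ is determined by $o(x,y)$ and the truth values of $x\le y$ and $y\le x$. Moreover,
\begin{equation}\label{eq:overlap}
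o(x,y)=1\iff\exists z\,(z<x\wedge z<y).
\end{equation}
For the forward direction, double every point of a representation and let $z$ be a singleton inside $x\cap y$.

Two maps into $R$ are \emph{compatible} if they give the same basic relation to every pair of elements on which both are defined. The next lemma says that $\bR$ is finitely bounded, which is well known (see~\cite{BJ}).

\begin{lemma}[Patching]\label{lem:patch}
Let $V$ be a finite set and let $\mathcal S$ be a family of pairwise compatible partial maps from $V$ to $R$. Suppose that every set of at most three elements of $V$ lies in the domain of a member of $\mathcal S$. Then some $h\colon V\to R$ is compatible with all members of $\mathcal S$.
\end{lemma}

\begin{proof}
Write $x\sqsubseteq y$ if $s(x)\le s(y)$, and $x\sim y$ if $o(s(x),s(y))=1$, where $s\in\mathcal S$ is any map defined on $x$ and $y$. By the assumption on triples, $\sqsubseteq$ is a preorder, $\sim$ is reflexive and symmetric, and $x\sim y\sqsubseteq z$ implies $x\sim z$. Put
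\[
h(x)\coloneqq\big\{\{u,v\} : u\sim v,\ u\sqsubseteq x\big\}.
\]
Since $\{x\}\in h(x)$, this set is non-empty, and $h(x)\subseteq h(y)$ if and only if $x\sqsubseteq y$. If $x\sim y$, then $\{x,y\}\in h(x)\cap h(y)$. Conversely, a common member of $h(x)$ and $h(y)$ contains elements $u\sqsubseteq x$ and $v\sqsubseteq y$, possibly equal, with $u\sim v$; hence $x\sim y$. It remains to embed the sets $h(x)$ into $\bR$.
\end{proof}

\section{Polymorphism Clones}
\label{sect:clones}

From now on $\bC$ is a \emph{first-order expansion} of $\bR$, that is, an expansion by first-order definable relations. A \emph{polymorphism} of $\bC$ is an operation $f\colon R^k\to R$ that preserves every relation of $\bC$ when applied componentwise. The polymorphisms form a clone $\Pol(\bC)$, which contains $\Aut(\bR)$.

Call a relation \emph{invariant} if all polymorphisms of $\bC$ preserve it. Invariant relations are unions of orbits. They are closed under \emph{primitive positive} definitions, which use only atomic formulas, conjunction, and existential quantification. In particular, both $o(x,y)=0$ and, by~\eqref{eq:overlap}, $o(x,y)=1$ define invariant relations.

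An operation $f\colon R^k\to R$ is \emph{canonical} if the basic relation between $f(a)$ and $f(b)$, for $a,b\in R^k$, depends only on the sequence of basic relations of the pairs $(a_i,b_i)$. By homogeneity, this is the same as saying that $f$ acts on the orbits of $n$-tuples for every $n$. The canonical operations form a clone $\Can(\bR)$.

A \emph{minor} of $f$ is an operation $f_\sigma(x_1,\dots,x_n)\coloneqq f(x_{\sigma(1)},\dots,x_{\sigma(k)})$, where $\sigma$ maps $\{1,\dots,k\}$ to $\{1,\dots,n\}$. Let $\proj$ be the clone of projections on $\{0,1\}$. An arity-preserving map $\xi$ from a clone on $R$ to $\proj$ is \emph{minor-preserving} if $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and $\sigma$. It is \emph{uniformly continuous} if there is a finite $F\subseteq R$ such that $\xi(f)=\xi(g)$ whenever $f$ and $g$ have the same arity $k$ and agree on $F^k$.

By a \emph{condition} on a ternary operation $f$ we mean a requirement $(f(a),f(b))\in Q$, where $a,b\in R^3$ and $Q$ is a union of basic relations.

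\begin{lemma}[Compactness]\label{lem:compact}
If every finite subset of a set of conditions is met by some ternary polymorphism of $\bC$, then so is the whole set.
\end{lemma}

\begin{proof}
Enumerate the conditions and let $f_n$ be a polymorphism that meets the first $n$ of them. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $R^3$. There are finitely many orbits of maps $F_n\to R$. After passing to a diagonal subsequence, we may therefore assume that the restrictions of $f_n$ and $f_{n+1}$ to $F_n$ lie in the same orbit. Composing $f_2,f_3,\dots$ in turn with automorphisms, which does not affect conditions, we make these restrictions equal. The pointwise limit is a polymorphism and meets all the conditions.
\end{proof}

\section{Results}
\label{sect:results}

\begin{definition}
Let $\theta\in\{1,2,3\}$. An operation $f\colon R^3\to R$ has \emph{threshold} $\theta$ if for all $a,b\in R^3$
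\[
o(f(a),f(b))=1\iff o(a_1,b_1)+o(a_2,b_2)+o(a_3,b_3)\ge\theta.
\]
A \emph{threshold polymorphism} is a polymorphism with threshold $1$, $2$, or $3$.
\end{definition}

On sets, the three thresholds are illustrated by the disjoint union $x\sqcup y\sqcup z$, by $(x\times y)\sqcup(y\times z)\sqcup(x\times z)$, and by the product $x\times y\times z$.

The following theorem consists of Theorems~9.4 and~10.5 of Bodirsky and Bodor~\cite{BB}, with an explicit criterion added in the last sentence. As usual, the statements about $\Csp(\bC)$ assume that the signature is finite; the algebraic statements do not.

\begin{theorem}\label{thm:main}
Let $\bC$ be a first-order expansion of $\bR$. Then exactly one of the following holds.
\begin{enumerate}
\item There is no uniformly continuous minor-preserving map from $\Pol(\bC)\cap\Can(\bR)$ to $\proj$.
\item There is a uniformly continuous minor-preserving map from $\Pol(\bC)$ to $\proj$.
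\end{enumerate}
In the first case $\Csp(\bC)$ is in P, and even in Datalog. In the second case it is NP-complete and not expressible in fixed-point logic with counting. The first case holds if and only if $\bC$ has a threshold polymorphism.
\end{theorem}

We derive the theorem from three propositions.

\begin{proposition}\label{prop:hard}
Suppose that $\bC$ has no threshold polymorphism. Then for every $k$-ary $f\in\Pol(\bC)$ there is an index $i$ such that $o(f(a),f(b))=o(a_i,b_i)$ for all $a,b\in R^k$.
\end{proposition}

\begin{proposition}\label{prop:can}
If $\bC$ has a threshold polymorphism, then there is no uniformly continuous minor-preserving map from $\Pol(\bC)\cap\Can(\bR)$ to $\proj$.
\end{proposition}

\begin{proposition}\label{prop:datalog}
If $\bC$ has a finite signature and a threshold polymorphism, then $\Csp(\bC)$ is in P and can be solved in Datalog.
\end{proposition}

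\section{The Action on Overlap}
\label{sect:overlap}

This section proves Proposition~\ref{prop:hard}. We treat $4$-ary relations as binary relations on pairs of regions. For pairs $p,q\in R^2$ we write $o(p)$ for $o(p_1,p_2)$, and $p<q$ if $p_1<q_1$ and $p_2<q_2$. Note that $p<q$ implies $o(p)\le o(q)$.

\subsection{Forks}

\begin{definition}
For $\varepsilon\in\{0,1\}$, an \emph{$\varepsilon$-fork} is an invariant relation $T\subseteq R^2\times R^2$ such that the set $\{(o(p),o(q)):(p,q)\in T\}$ contains $(0,1)$ and $(1,0)$, but not $(\varepsilon,\varepsilon)$.
\end{definition}

\begin{lemma}\label{lem:fork}
If there is no $1$-fork, then $\bC$ has a polymorphism with threshold $1$. If there is no $0$-fork, then $\bC$ has a polymorphism with threshold $3$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\{0,1\}$. Consider the conditions $o(f(a),f(b))=\varepsilon$ for all $a,b\in R^3$ such that $o(a_i,b_i)=\varepsilon$ for at least one $i$. For all other $a,b$, every ternary polymorphism satisfies $o(f(a),f(b))=1-\varepsilon$. So a polymorphism that meets all the conditions has threshold $1$ if $\varepsilon=1$, and threshold $3$ if $\varepsilon=0$.

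Suppose that there is no such polymorphism; we construct an $\varepsilon$-fork. By Lemma~\ref{lem:compact} there is a minimal finite set $\Sigma$ of these conditions that no polymorphism meets. A single condition is met by a projection. So $\Sigma$ contains two distinct conditions, say those for $(a,b)$ and $(c,d)$. Let $\mathscr F$ be the set of ternary polymorphisms that meet the other conditions in $\Sigma$, and put
\[
T\coloneqq\big\{\big((f(a),f(b)),(f(c),f(d))\big) : f\in\mathscr F\big\}.
\]
If $g\in\Pol(\bC)$ is $k$-ary and $f_1,\dots,f_k\in\mathscr F$, then the composition $g(f_1,\dots,f_k)$ lies in $\mathscr F$, because $g$ preserves the relation $o(x,y)=\varepsilon$. Hence $T$ is invariant. The pair of bits $(\varepsilon,\varepsilon)$ does not occur in $T$, because $\Sigma$ cannot be met. Both $(\varepsilon,1-\varepsilon)$ and $(1-\varepsilon,\varepsilon)$ occur, because $\Sigma$ is minimal.
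\end{proof}

\subsection{Transporting the overlap bit}

With forks of both kinds we can compare the overlap bits of any two pairs. We do not know which orbits a fork contains, so we need to place a tuple above given regions without changing its orbit.

\begin{lemma}\label{lem:lift}
Let $u$ and $v$ be $n$-tuples of non-empty sets that are apart. Suppose that $u_i\cap u_j\ne\emptyset$ implies $v_i\cap v_j\ne\emptyset$ for all $i,j$. Put
\[
v_i^*\coloneqq v_i\cup\bigcup\{u_j : v_j\subseteq v_i\}.
\]
Then $u_i\subsetneq v_i^*$ for all $i$, and $v^*$ satisfies the same basic relations as $v$.
\end{lemma}

\begin{proof}
The set $v_i^*$ contains the disjoint non-empty sets $u_i$ and $v_i$, which gives the first claim. Let $W\coloneqq v_1\cup\dots\cup v_n$, so that $v_i^*\cap W=v_i$. Thus $v_i^*\subseteq v_k^*$ implies $v_i\subseteq v_k$, and the converse holds by definition. If $v_i$ meets $v_k$, then $v_i^*$ meets $v_k^*$. Conversely, take a common point of $v_i^*$ and $v_k^*$. If it lies in $W$, then it lies in $v_i\cap v_k$. Otherwise it lies in $u_j\cap u_l$ for some $j,l$ with $v_j\subseteq v_i$ and $v_l\subseteq v_k$, and then $\emptyset\ne v_j\cap v_l\subseteq v_i\cap v_k$.
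\end{proof}

\begin{lemma}\label{lem:transport}
If there are a $1$-fork $S$ and a $0$-fork $T$, then $\{(x,y)\in R^2\times R^2 : o(x)\le o(y)\}$ is invariant.
\end{lemma}

\begin{proof}
For $x,y\in R^2$ write $x\to y$ if there are $p,q,r,s\in R^2$ such that
\[
x<p,\qquad (p,q)\in S,\qquad r<q,\qquad (r,s)\in T,\qquad s<y.
\]
This definition is primitive positive, so $\to$ is invariant. If $x\to y$, then
\[
o(x)\le o(p)\le 1-o(q)\le 1-o(r)\le o(s)\le o(y).
\]

\medskip\noindent
{\bf Claim.} If $x$ and $y$ are apart and $o(x)\le o(y)$, then $x\to y$.

Choose $(p,q)\in S$ and $(r,s)\in T$ with
\[
o(p)=o(s)=o(y)\quad\text{and}\quad o(q)=o(r)=1-o(y).
\]
Represent each of the four tuples $x$, $y$, $(p,q)$, and $(r,s)$ separately by sets, using four disjoint ground sets. We apply Lemma~\ref{lem:lift} twice.
\begin{itemize}
\item Take $u=(x,r)$ and $v=(p,q)$. The hypothesis holds because $x$ is apart from $r$, $o(x)\le o(p)$, and $o(r)=o(q)$. We obtain $(p^*,q^*)$ with $x<p^*$ and $r<q^*$.
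\item Take $u=s$ and $v=y$. The hypothesis holds because $o(s)=o(y)$. We obtain $y^*$ with $s<y^*$. It uses only points of $s$ and $y$, so it is apart from $x$.
\end{itemize}
Embed all these sets into $\bR$. Since $S$ and $T$ are unions of orbits, $p^*,q^*,r,s$ witness $x\to y^*$. The tuple $(x,y^*)$ lies in the orbit of the original $(x,y)$, and the claim follows.

\medskip
Now let $x,y$ be arbitrary pairs with $o(x)\le o(y)$. Choose a pair $z$ apart from both with $o(z)=o(y)$. By the claim, $x\to z\to y$. So the relation in the statement is defined by $\exists z\,(x\to z\wedge z\to y)$.
\end{proof}

\subsection{Monotone Boolean functions}
\label{sect:boolean}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
By Lemma~\ref{lem:fork} there are forks of both kinds, so $f$ preserves the relation in Lemma~\ref{lem:transport}. This means that there is a monotone function $\beta\colon\{0,1\}^k\to\{0,1\}$ such that
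\[
o(f(a),f(b))=\beta\big(o(a_1,b_1),\dots,o(a_k,b_k)\big)\quad\text{for all }a,b\in R^k.
\]
View $\beta$ as a function on the subsets of $K\coloneqq\{1,\dots,k\}$. We have $\beta(\emptyset)=0$ and $\beta(K)=1$, since $f$ preserves disjointness and overlap.

Suppose that $\beta(I)=\beta(K\setminus I)$ for some $I$. Let $g(x,y)$ be the minor of $f$ with $x$ at the positions in $I$ and $y$ elsewhere. Then $g$ acts on overlap bits as conjunction or as disjunction, so $g(g(x,y),z)$ is a threshold polymorphism, a contradiction. Hence
\begin{equation}\label{eq:dual}
\beta(K\setminus I)=1-\beta(I)\quad\text{for all }I\subseteq K.
\end{equation}

Let $I$ be minimal with $\beta(I)=1$. Suppose that $I$ splits into two non-empty parts $I_1$ and $I_2$, and put $I_3\coloneqq K\setminus I$. By minimality and~\eqref{eq:dual}, $\beta$ is $0$ on each of $I_1,I_2,I_3$ and $1$ on the union of any two. So the ternary minor of $f$ with $x_j$ at the positions in $I_j$ has threshold $2$, again a contradiction. Therefore $I=\{i\}$ for some $i$. By monotonicity $\beta(J)=1$ whenever $i\in J$, and by~\eqref{eq:dual} $\beta(J)=0$ whenever $i\notin J$.
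\end{proof}

\section{Canonical Threshold Polymorphisms}
\label{sect:canonical}

This section proves Proposition~\ref{prop:can}.

\subsection{Inclusions}

\begin{lemma}\label{lem:reflect}
Let $f$ be a threshold polymorphism and $a,b\in R^3$. If $f(a)\le f(b)$, then $a_i\le b_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\theta$ be the threshold and suppose that $a_i\not\le b_i$. Using a representation by sets, choose $c\in R^3$ as follows. Put $c_i\coloneqq a_i\setminus b_i$. For $\theta-1$ of the other indices $j$ put $c_j\coloneqq a_j\cup b_j$, and for the remaining ones let $c_j$ be disjoint from $a_j$ and $b_j$. Then $c$ overlaps $a$ in exactly $\theta$ coordinates and $b$ in exactly $\theta-1$. So $f(c)$ overlaps $f(a)$ but not $f(b)$, and hence $f(a)\not\le f(b)$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
If $\bC$ has a threshold polymorphism, then it has a threshold polymorphism $g$ such that the basic relation between $g(a)$ and $g(b)$ depends only on the multiset of the basic relations of $(a_1,b_1)$, $(a_2,b_2)$, and $(a_3,b_3)$. In particular, $g$ is canonical.
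\end{lemma}

\begin{proof}
Fix $\theta$ such that the set $\mathscr P$ of polymorphisms with threshold $\theta$ is non-empty. Put
\[
N(f)\coloneqq\{(a,b)\in R^3\times R^3 : f(a)\not\le f(b)\}
\qquad\text{and}\qquad
N\coloneqq\bigcup_{f\in\mathscr P}N(f).
\]
If $f,f'\in\mathscr P$, then $f''(a)\coloneqq f(f(a),f'(a),f'(a))$ also defines a member of $\mathscr P$: the three inner operations produce the same overlap bit, and the outer one keeps it. Lemma~\ref{lem:reflect} gives $N(f'')\supseteq N(f)\cup N(f')$. So every finite subset of $N$ is contained in $N(f)$ for a single $f\in\mathscr P$. Having threshold $\theta$ and satisfying $N(f)\supseteq N$ are both expressed by conditions on $f$. Hence Lemma~\ref{lem:compact} yields $g\in\mathscr P$ with $N(g)=N$.

The set $\mathscr P$ is closed under permuting the arguments, and under applying an automorphism to any one argument. By homogeneity, whether $(a,b)$ lies in $N$ therefore depends only on the multiset in the statement. So this multiset determines whether $g(a)\le g(b)$ and whether $g(b)\le g(a)$. It also determines $o(g(a),g(b))$, because $g$ has threshold $\theta$.
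\end{proof}

\subsection{Minor-preserving maps}
\label{sect:minors}

\begin{proof}[Proof of Proposition~\ref{prop:can}]
Let $g$ be as in Lemma~\ref{lem:symmetric}. Suppose for contradiction that $\xi\colon\Pol(\bC)\cap\Can(\bR)\to\proj$ is minor-preserving and that the finite set $F\subseteq R$ witnesses its uniform continuity.

For each three-element set $I\subseteq\{1,2,3,4\}$, label the argument positions of $g$ by the elements of $I$ in increasing order. Define $s_I\colon I\times F^2\to R$ by letting $s_I(i,x,y)$ be the value of $g$ with $x$ at position $i$ and $y$ at the other two positions. When we compare $s_I(i,x,y)$ with $s_I(j,x',y')$, the three pairs of arguments are, in some order,
\[
(x,x'),(y,y'),(y,y')\ \text{ if } i=j,
\qquad\text{and}\qquad
(x,y'),(y,x'),(y,y')\ \text{ if } i\ne j.
\]
They do not depend on $I$, so the four maps $s_I$ are pairwise compatible. Any three elements of $V\coloneqq\{1,2,3,4\}\times F^2$ lie in the domain of one of them. By Lemma~\ref{lem:patch} and homogeneity, there are $h\colon V\to R$ and $\alpha_I\in\Aut(\bR)$ such that $h$ extends every $\alpha_I\circ s_I$.

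Each $\alpha_I\circ g$ is a canonical polymorphism, so $\xi$ maps it to the projection onto some position $c(I)\in I$. For $i\in I$, consider the binary minor of $\alpha_I\circ g$ with $x$ at position $i$ and $y$ elsewhere. Its image under $\xi$ is the projection onto $x$ if and only if $c(I)=i$. On $F^2$ this minor equals $h(i,x,y)$, which does not depend on $I$. Hence $c(I)=i$ implies $c(J)=i$ for every $J$ that contains $i$.

Let $i\coloneqq c(\{1,2,3\})$ and $j\coloneqq c(\{1,2,3,4\}\setminus\{i\})$, so that $i\ne j$. A three-element set $J$ containing $i$ and $j$ has both $c(J)=i$ and $c(J)=j$, a contradiction.
\end{proof}

\section{Expressibility in Datalog}
\label{sect:datalog}

\begin{proof}[Proof of Proposition~\ref{prop:datalog}]
Let $f$ be a polymorphism with threshold $\theta$, and let $m\ge6$ bound the arities of the relations of $\bC$. Let $\bA$ be an input structure with domain $V$. The letters $X$ and $Y$ range over the subsets of $V$ with at most $m$ elements.

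\medskip\noindent
{\bf The algorithm.} We run the standard local consistency procedure. Initially, $L_X\subseteq R^X$ is the set of homomorphisms to $\bC$ from the substructure of $\bA$ induced on $X$. As long as possible, pick $X$ and $Y$ and remove from $L_X$ the maps that agree with no member of $L_Y$ on $X\cap Y$. Reject if some $L_X$ becomes empty, and accept otherwise.

At all times $L_X$ is primitively positively definable, and hence invariant. It is stored as a set of orbits of bounded size, so the procedure takes polynomial time. It can be written in Datalog, as in~\cite{BD}. Take one predicate for each union of orbits of arity at most $m$. Each possible initialisation or removal step is then a rule with at most $2m$ variables that is valid in $\bC$, and there are finitely many such rules. The program consisting of these rules is sound, and it derives an empty relation whenever the procedure rejects.

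A restriction of a homomorphism $\bA\to\bC$ is never removed, so rejection is correct. Suppose that the procedure accepts. Then every $L_X$ is non-empty, and
\begin{equation}\label{eq:consistent}
L_X\text{ and }L_Y\text{ have the same restrictions to }X\cap Y.
\end{equation}
It suffices to choose pairwise compatible maps, one from each $L_X$. Lemma~\ref{lem:patch} then gives $h\colon V\to R$ with $h|_X\in L_X$ for all $X$, and this $h$ is a homomorphism.

\medskip\noindent
{\bf Agreeing on inclusion.} Call $s\in L_X$ \emph{generic} if $s(x)\le s(y)$ holds only when all members of $L_X$ satisfy this inclusion. By~\eqref{eq:consistent}, generic members of $L_X$ and $L_Y$ satisfy the same inclusions on $X\cap Y$. Let $s_1,\dots,s_n$ represent the orbits in $L_X$, and put
\[
u_1\coloneqq s_1,\qquad u_j\coloneqq f(u_{j-1},s_j,s_j)\quad(2\le j\le n),\qquad s_X\coloneqq u_n.
\]
Then $s_X\in L_X$, and $s_X$ is generic by Lemma~\ref{lem:reflect}.

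\medskip\noindent
{\bf Agreeing on overlap.} The \emph{pattern} of $s\in L_X$ is the map $(x,y)\mapsto o(s(x),s(y))$. Let $B_X\subseteq\{0,1\}^{X^2}$ be the set of patterns of members of $L_X$. If $\theta=1$, the pattern of $s_X$ is the pointwise maximum of $B_X$, and if $\theta=3$, it is the pointwise minimum. In both cases the maps $s_X$ are pairwise compatible by~\eqref{eq:consistent}, and we are done.

Let $\theta=2$. For every $s\in L_X$, the map $f(s,s,s_X)\in L_X$ has the same pattern as $s$, and it is generic by Lemma~\ref{lem:reflect}. So it suffices to find a map $V^2\to\{0,1\}$ whose restriction to each $X^2$ lies in $B_X$. Regard the elements of $V^2$ as Boolean variables. The relation $B_X$ is closed under the majority operation, so it is defined by the clauses with at most two literals that hold in it~\cite{Schaefer}. Let $\Phi$ be the set of these clauses, for all $X$. We have to show that $\Phi$ is satisfiable.

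By~\eqref{eq:consistent}, a clause of $\Phi$ holds in $B_X$ whenever its variables lie in $X^2$. Two clauses of $\Phi$ that can be resolved involve at most three Boolean variables, and so at most six elements of $V$. Both therefore hold in a common $B_X$, and their resolvent belongs to $\Phi$. The empty clause does not belong to $\Phi$, since no $B_X$ is empty. By the completeness of resolution, $\Phi$ is satisfiable.
\end{proof}

\section{Proof of the Complexity Classification}
\label{sect:proof}

We use two published results. By Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}, a relation that is preserved by all polymorphisms of a countable $\omega$-categorical structure has a primitive positive definition in that structure. This applies to $\bC$, which has finitely many orbits of $n$-tuples for each $n$. By Atserias, Bulatov, and Dawar~\cite{ABD}, the solvability of linear equations over $\mathbb Z_2$ with at most three variables per equation is not expressible in fixed-point logic with counting.

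\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases exclude each other, because a map as in the second case can be restricted to $\Pol(\bC)\cap\Can(\bR)$. If $\bC$ has a threshold polymorphism, then the first case holds by Proposition~\ref{prop:can}, and $\Csp(\bC)$ is in P and in Datalog by Proposition~\ref{prop:datalog}.

Suppose that $\bC$ has no threshold polymorphism. Send each $k$-ary $f\in\Pol(\bC)$ to the $k$-ary projection whose index is given by Proposition~\ref{prop:hard}. If $F$ consists of two disjoint regions, then pairs from $F$ realise both overlap bits. So the index is unique and is determined by the restriction of $f$ to $F^k$. If $f$ has index $i$, then $f_\sigma$ has index $\sigma(i)$. The map is thus uniformly continuous and minor-preserving, and the second case holds.

Proposition~\ref{prop:hard} also shows that for every $B\subseteq\{0,1\}^n$ the relation
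\[
\big\{(x_1,y_1,\dots,x_n,y_n)\in R^{2n} : (o(x_1,y_1),\dots,o(x_n,y_n))\in B\big\}
\]
is invariant, and hence primitively positively definable in $\bC$. So every Boolean CSP reduces to $\Csp(\bC)$: replace each Boolean variable by two variables, and each constraint by a copy of the corresponding definition. Starting from 3SAT, we obtain NP-hardness. Since equality is available as the relation $\eq$, the reduction is a first-order interpretation. Fixed-point logic with counting is closed under such interpretations, so starting from linear equations over $\mathbb Z_2$ we obtain inexpressibility.

Finally, $\Csp(\bC)$ is in NP. One guesses a basic relation for each pair of variables, and checks every constraint and every set of at most three variables; by Lemma~\ref{lem:patch} this suffices.
\end{proof}

\section{Future Work}

The proof uses throughout that proper inclusion and disjointness are invariant, so it does not cover the first-order reducts of $\bR$ in which they are not. It would be interesting to know how far forks can replace Ramsey theory for those reducts. A second test is RCC8, where connection takes the role that overlap has here. There one would first need a version of Lemma~\ref{lem:lift} that respects the difference between tangential and non-tangential parts.

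\begin{thebibliography}{BKO$^+$19}

\bibitem[ABD09]{ABD}
A.~Atserias, A.~Bulatov, and A.~Dawar.
Affine systems of equations and counting infinitary logic.
\emph{Theoretical Computer Science} 410(18), 2009.

\bibitem[BB24]{BB}
M.~Bodirsky and B.~Bodor.
A complexity dichotomy in spatial reasoning via Ramsey theory.
\emph{ACM Transactions on Computation Theory} 16(2), Article~10, 2024. Numbering as in the postprint, arXiv:2008.10261.

\bibitem[BC09]{BC}
M.~Bodirsky and H.~Chen.
Qualitative temporal and spatial reasoning revisited.
\emph{Journal of Logic and Computation} 19(6), 2009.

\bibitem[BD13]{BD}
M.~Bodirsky and V.~Dalmau.
Datalog and constraint satisfaction with infinite templates.
\emph{Journal of Computer and System Sciences} 79(1), 2013.

\bibitem[BJ17]{BJ}
M.~Bodirsky and P.~Jonsson.
A model-theoretic view on qualitative constraint reasoning.
\emph{Journal of Artificial Intelligence Research} 58, 2017.

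\bibitem[BJR02]{BJR}
M.~Broxvall, P.~Jonsson, and J.~Renz.
Disjunctions, independence, refinements.
\emph{Artificial Intelligence} 140, 2002.

\bibitem[BJvO12]{BJO}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
Horn versus full first-order: complexity dichotomies in algebraic constraint satisfaction.
\emph{Journal of Logic and Computation} 22(3), 2012.

\bibitem[BKO$^+$19]{BKOPP}
L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~V.~Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures.
\emph{Journal of Mathematical Logic} 19(2), 2019. Numbering as in arXiv:1612.07551.

\bibitem[BM18]{BM}
M.~Bodirsky and A.~Mottet.
A dichotomy for first-order reducts of unary structures.
\emph{Logical Methods in Computer Science} 14(2), 2018.

\bibitem[BN06]{BN}
M.~Bodirsky and J.~Ne\v{s}et\v{r}il.
Constraint satisfaction with countable homogeneous templates.
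\emph{Journal of Logic and Computation} 16(3), 2006.

\bibitem[BOP18]{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel Journal of Mathematics} 223(1), 2018.

\bibitem[Bul17]{Bulatov}
A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proceedings of FOCS}, 2017.

\bibitem[DW26]{DW}
L.~Dorochko and M.~Wrona.
Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard.
arXiv:2601.22691, 2026.

\bibitem[FV98]{FV}
T.~Feder and M.~Y.~Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
\emph{SIAM Journal on Computing} 28(1), 1998.

\bibitem[JD97]{JD}
P.~Jonsson and T.~Drakengren.
A complete classification of tractability in RCC-5.
\emph{Journal of Artificial Intelligence Research} 6, 1997.

\bibitem[MP24]{MP}
A.~Mottet and M.~Pinsker.
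Smooth approximations: an algebraic approach to CSPs over finitely bounded homogeneous structures.
\emph{Journal of the ACM} 71(5), 2024.

\bibitem[Pos41]{Post}
E.~L.~Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Annals of Mathematics Studies~5, Princeton University Press, 1941.

\bibitem[RN99]{RN}
J.~Renz and B.~Nebel.
On the complexity of qualitative spatial reasoning: a maximal tractable fragment of the Region Connection Calculus.
\emph{Artificial Intelligence} 108, 1999.

\bibitem[Sch78]{Schaefer}
T.~J.~Schaefer.
The complexity of satisfiability problems.
In \emph{Proceedings of STOC}, 1978.

\bibitem[Wro20]{Wrona}
M.~Wrona.
Relational width of first-order expansions of homogeneous graphs with bounded strict width.
In \emph{Proceedings of STACS}, 2020.

\bibitem[Zhu20]{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM} 67(5), 2020.

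\end{thebibliography}

\end{document}
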